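\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\df}{\delta_{\mathrm{for}}}
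\newcommand{\db}{\delta_{\mathrm{bac}}}
\newcommand{\Is}{\mathcal{I}^{\mathrm{sub}}}
\newcommand{\Io}{\mathcal{I}^{\mathrm{osc}}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Degenerate Phases over Global Domains]{Sublevel Set Estimates over Global Domains for Degenerate Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Kim read off from a Newton polyhedron the size of the sublevel sets and oscillatory integrals of a polynomial on a global domain in $\R^d$, assuming that its face polynomials vanish to order less than the Newton distance. We replace the order of vanishing by the log canonical threshold for sublevel sets, and by the minimal exponent for oscillatory integrals. Under these weaker hypotheses we obtain an asymptotic formula for the former and two-sided bounds for the latter. The main tool is a decay estimate, uniform under perturbation of the phase, for every exponent below the minimal exponent. We also show that real thresholds can be used precisely when $d\le3$, and that after finitely many volume-preserving changes of variables the sublevel set estimates need no non-degeneracy hypothesis.
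\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $P(x)=\sum_{\m\in\Lambda}c_\m x^\m$ be a nonzero real polynomial on $\R^d$, with all $c_\m\neq0$. Negative exponents are allowed. We study
\[
\Is(\lambda)=|\{x\in D:|\lambda P(x)|\le1\}|\quad\text{and}\quad \Io(\lambda,\Psi)=\int e^{i\lambda P(x)}\Psi(x)\,dx
\]
for $\lambda>0$, where $\Psi$ is supported in $D$. Except in Section~\ref{sec:part}, $D$ is one of the domains of Kim \cite{K}:
\[
D_B=\{x\in(\R\setminus\{0\})^d:|x^\bb|\le1\ \text{for all }\bb\in B\},\qquad B\subset\Q^d\setminus\{0\}\ \text{finite}.
\]
Up to null sets, these include $\R^d$ (for $B=\emptyset$) and $[-1,1]^d$.

\subsection{Main Questions}
Kim attaches to $(P,D_B)$ a Newton polyhedron, which meets the diagonal in a segment $[\df,\db]\one$. When the polyhedron is balanced, he shows that both quantities are governed, up to explicit logarithms, by $\lambda^{-1/\df}$ for large $\lambda$ and by $\lambda^{-1/\db}$ for small $\lambda$. His hypothesis forces the face polynomials of $P$ to vanish to order at most $\tau$, where $\tau<\df$.

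This is far from necessary. On $[-1,1]^d$, with $d\ge2$ and $2l\ge d-1$, the polynomial
\begin{equation}\label{model}
x_1^p\sum_{\nu=2}^d(2x_\nu-1)^{2l}
\end{equation}
satisfies his sublevel set estimate exactly when $p>2l/(d-1)$, while his hypothesis requires $p>2l$. This suggests three questions. The last two are left aside in \cite[\S1.4]{K}.
\begin{question}
Which invariant of the face polynomials should replace $\tau$?
\end{question}
\begin{question}
Does $\Is(\lambda)$ have an explicit leading coefficient?
\end{question}
\begin{question}
Can the non-degeneracy hypothesis be removed by changing coordinates?
\end{question}

\subsection{Local Estimates}
Near the origin, the non-degenerate case is due to Varchenko \cite{V} and Vassiliev \cite{Va}, and leading coefficients were computed by Denef and Sargos \cite{DS}. Greenblatt \cite{Gr} allowed face polynomials with zeros of order up to the Newton distance. For $d=3$ he replaced the order by the real integrability threshold. A complex global theory for non-degenerate polynomial maps appears in \cite{BR}.

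The obstacle to going further is that a face polynomial is only a limit of rescaled copies of $P$, so one needs estimates that survive perturbation. The order of vanishing provides them through van der Corput's lemma. Real thresholds provide them in two variables \cite{Ka}, but not in three \cite{V,PSS}. We use complex invariants, whose semicontinuity is known from \cite{DK,MP}.

\subsection{Model Result}
Let $D=\R^d$, and suppose that the positive diagonal meets the interior of $\conv(\Lambda)$ and that $\df>0$.
\begin{itemize}
\item[{\bf A 1.1}] Kim's sublevel set estimates hold if every face polynomial has log canonical threshold greater than $1/\df$ at every point of $(\R\setminus\{0\})^d$. His oscillatory estimates hold under the same condition on minimal exponents, even when $\df\le1$.
\item[{\bf A 1.2}] Under the first condition, $\Is(\lambda)$ has asymptotics at $0$ and at $\infty$ with the coefficients \eqref{const}.
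\item[{\bf A 1.3}] For every $P$, finitely many volume-preserving changes of variables give Newton polyhedra that determine the finiteness and the order of $\Is(\lambda)$.
\end{itemize}
The threshold is at least $1/\tau$, so A~1.1 contains Kim's range. For \eqref{model} it gives the exact range.

\subsection{Uniform Estimates and Resolution of Singularities}
The main new ingredient is Theorem~\ref{unif}. It says that a real oscillatory integral decays at any rate below the minimal exponent of the phase, uniformly under perturbation. For a single phase such a bound is classical \cite{Ma}. The problem of uniform estimates, and its comparison with complex indices, go back to Arnold and Varchenko \cite{AGV}. We know of no earlier proof of Theorem~\ref{unif}.

Our proof views a high moment of the integral, taken in the parameters, as a single oscillatory integral. Its minimal exponent is controlled by the Thom--Sebastiani theorem and by the restriction theorem of Musta\c{t}\u{a} and Popa. Passing from moments to pointwise bounds is a familiar device for Weyl sums, and self-convolution is used to improve singularities in \cite{GH}.

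For A~1.3 we rely on the preparation theorem of \cite{Pa,LR,DSp}. It is already known that $\Is(\lambda)$, when finite, has power-logarithmic order \cite{CLR}. What we add is its description by Newton polyhedra. This is a global counterpart of the local results of \cite{V,CGP}, and it supplies a partition of the kind assumed in \cite[Main Theorem~3]{K}.

\medskip\noindent{\bf Notation}. Put $\T=(\R\setminus\{0\})^d$ and $\one=(1,\dots,1)$. The expressions $xy$ and $e^{-u}$ are taken coordinatewise, and $L(x)=(-\log|x_\nu|)_{\nu=1}^d$. We fix a smooth $\psi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Constants in $\lesssim$ and $\approx$ do not depend on $\lambda$ or $\Psi$.

\medskip\noindent{\bf Organization}. Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:main} states Main Theorems~\ref{m1} and~\ref{m2}. Section~\ref{sec:comb} treats the convex geometry and Section~\ref{sec:piece} proves the uniform estimate. They are combined in Section~\ref{sec:proof}. Section~\ref{sec:part} removes the hypothesis for sublevel sets, and Section~\ref{sec:real} deals with real thresholds.

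\section{Global Integrals and Newton Polyhedra}\label{sec:def}
\subsection{Domains and Amplitudes}
Let $K=\{u\in\R^d:\bb\cdot u\ge0\text{ for all }\bb\in B\}$, so that $D_B=L^{-1}(K)$. As in \cite{K}, we assume that $\cone(B)$ is strongly convex. Equivalently, $K$ has interior points.

Let $\mathcal A(D_B)$ consist of the $\Psi\in C^\infty(\T)$ that vanish off $D_B$ and for which all the norms $\|\Psi\|_N=\max_{|\gamma|\le N}\sup|x^\gamma\partial^\gamma\Psi|$ are finite. An example is $\psi_{D_B}=\prod_{\bb\in B}\psi(|x^\bb|)$. We define $\Io(\lambda,\Psi)$ as the limit for $R\to\infty$ of the integral with amplitude $\Psi(x)\prod_\nu\psi(x_\nu/R)$, and put
\[
\mathcal M_N(\lambda)=\sup\{|\Io(\lambda,\Psi)|:\Psi\in\mathcal A(D_B),\ \|\Psi\|_N\le1\}.
\]

\subsection{Newton Polyhedra}
Put $\PP={\bf N}(P,D_B)=\conv(\Lambda)+\cone(B)$ and $h(u)=\min_{\m\in\Lambda}\m\cdot u$. The faces of $\PP$, including $\PP$ itself, are the sets
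\[
\F_\q=\{z\in\PP:z\cdot\q=h(\q)\},\qquad\q\in K.
\]
For $\F=\F_\q$ put
\[
P_\F=\sum_{\m\in\Lambda\cap\F}c_\m x^\m,\qquad B_\F=\{\bb\in B:\bb\cdot\q=0\}.
\]
The set $B_\F$ consists of the $\bb\in B$ with $\F+\bb\subset\F$, so it depends only on $\F$. We call a face {\bf backward} if it is contained in $\F_\q$ for some $\q\in K\setminus\{0\}$ with $\one\cdot\q\le0$.

Following \cite{K}, $\PP$ is {\bf balanced} if $\cone(B\cup\Lambda\cup\{-\one\})=\R^d$. By duality this means that
\begin{equation}\label{bal}
\text{no }u\in K\setminus\{0\}\text{ satisfies both }h(u)\ge0\text{ and }\one\cdot u\le0.
\end{equation}
In that case $\PP\cap\cone(\one)=[\df,\db]\one$, with $0<\db\le\infty$.

We use a sign $\ep=\pm1$ for the two regimes. Put $\rho_+=1/\df$ and $\rho_-=1/\db$. Whenever $\rho_\ep<\infty$, put
\[
E_\ep=\{u\in K:h(u)\ge\ep,\ \one\cdot u=\ep\rho_\ep\},\qquad a_\ep=\dim E_\ep,
\]
\[
w_\ep(\lambda)=\lambda^{-\rho_\ep}(1+|\log\lambda|)^{a_\ep}.
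\]
By Lemma~\ref{lp}, $E_\ep$ is a nonempty polytope. If $\rho_\ep>0$, then $a_\ep=d-1-\dim\F^{\mathrm{main}}$, where $\F^{\mathrm{main}}$ is the smallest face containing $\one/\rho_\ep$. Thus $w_\pm$ are the rates of \cite{K}.

For $E=E_\ep$, let $P_E$ be the sum of the terms $c_\m x^\m$ with $\m\cdot u=\ep$ on $E$. Let $B_E$ be the set of $\bb\in B$ with $\bb\cdot u=0$ on $E$. If $\rho_\ep>0$, these are $P_\F$ and $B_\F$ for $\F=\F^{\mathrm{main}}$. Let $Z$ be the orthogonal complement of $E-E$, and define
\begin{equation}\label{const}
C_\ep=|E|\sum_{\sigma\in\{\pm1\}^d}\int_{\{\zeta\in Z\,:\ \sigma e^{-\zeta}\in D_{B_E},\ |P_E(\sigma e^{-\zeta})|\le1\}}e^{-\one\cdot\zeta}\,d\zeta .
\end{equation}
Here $|E|$ is the $a_\ep$-dimensional volume, equal to $1$ for a point. When $a_\ep=0$, the constant is just $|\{x\in D_{B_E}:|P_E(x)|\le1\}|$.

\subsection{Singularity Exponents}
Let $f$ be a nonconstant rational function, regular at $z\in\mathbb C^n$, and put $g=f-f(z)$. The local Bernstein--Sato polynomial is the monic polynomial $b$ of least degree such that
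\begin{equation}\label{bs}
Q(s)g^{s+1}=b(s)g^s
\end{equation}
for some differential operator $Q(s)$, polynomial in $s$, with coefficients regular near $z$. One has $b(s)=(s+1)\tilde b(s)$, and the roots of $\tilde b$ are negative rationals.

The {\bf minimal exponent} $\ta_z(f)$ is minus the largest root of $\tilde b$, and is $\infty$ if $\tilde b=1$. We put $\ta_z(f)=0$ for constant $f$. The {\bf log canonical threshold} $c_z(f)$ is the supremum of the $s$ for which $|f|^{-2s}$ is integrable near $z$ in $\mathbb C^n$. We use the following known facts.
\begin{itemize}
\item[(E1)] If $f(z)=0$, then $c_z(f)=\min\{1,\ta_z(f)\}\ge1/\mathrm{ord}_zf$. If $f(z)\ne0$, then $c_z(f)=\infty$. If $\nabla f(z)\neq0$, then $\ta_z(f)=\infty$. See \cite{Ko,MP}.
\item[(E2)] (Thom--Sebastiani.) For $f(y)=f_1(y^1)+f_2(y^2)$ in separate variables, $\ta_{(z^1,z^2)}(f)=\ta_{z^1}(f_1)+\ta_{z^2}(f_2)$. See \cite{Sa,MSS}, and also \cite[\S5.3]{DP}.
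\item[(E3)] (Restriction.) If $Y\ni z$ is a smooth subvariety on which $f$ is nonconstant, then $\ta_z(f)\ge\ta_z(f|_Y)$ \cite[Theorem E(1)]{MP}.
\item[(E4)] (Semicontinuity.) As $f$ ranges over the nonconstant members of a finite-dimensional space of Laurent polynomials, $\ta_z(f)$ is lower semicontinuous in $(f,z)$. This is \cite[Theorem E(2)]{MP} for the divisors $\{y:f(y)=f(z)\}$.
\end{itemize}

\section{Statements of Main Theorems}\label{sec:main}
\subsection{Face Exponents of $(P,D_B)$}
\begin{definition}
With $\F$ ranging over all faces of $\PP$, set
\[
\kappa_0=\inf_\F\ \inf_{x\in D_{B_\F}}c_x(P_\F),\qquad \kappa_1=\inf_\F\ \inf_{x\in D_{B_\F}}\ta_x(P_\F).
\]
Define $\kappa_0^{\mathrm{bac}}$ and $\kappa_1^{\mathrm{bac}}$ in the same way using only backward faces, with $\inf\emptyset=\infty$.
\end{definition}
Only real points $x$ enter. For $\sigma=0,1$, the normal-crossing condition of type $[\sigma,\tau]$ in \cite{K} requires
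\begin{equation}\label{kim}
\sum_{\sigma\le|\gamma|\le\tau}|x^\gamma\partial^\gamma P(x)|\gtrsim\sum_{\m\in\Lambda}|x^\m|\quad\text{on }D_B.
\end{equation}
It implies $\kappa_\sigma^{\mathrm{bac}}\ge\kappa_\sigma\ge1/\tau$, and $\kappa_\sigma=\infty$ when $\tau=\sigma$; see Remark~\ref{compare}.

\subsection{Main Results}
In the unbalanced case, the divergence statements of \cite{K} need no non-degeneracy. We therefore consider balanced polyhedra.

\begin{main}[Sublevel Set]\label{m1}
Let ${\bf N}(P,D_B)$ be balanced.
\begin{itemize}
\item[(A)] If $\kappa_0^{\mathrm{bac}}>1/\db$, then $\Is(\lambda)<\infty$ for all $\lambda>0$, and
\[
\lim_{\lambda\to0}\Is(\lambda)/w_-(\lambda)=C_-\in(0,\infty).
\]
\item[(B)] If $\kappa_0>1/\df$, then in addition
\[
\lim_{\lambda\to\infty}\Is(\lambda)/w_+(\lambda)=C_+\in(0,\infty).
\]
In particular $\Is\approx w_-$ on $(0,1]$ and $\Is\approx w_+$ on $[1,\infty)$.
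\item[(C)] If $1/\db<\alpha<\min\{\kappa_0,1/\df\}$, then $\Is(\lambda)\lesssim\lambda^{-\alpha}$ for all $\lambda>0$.
\end{itemize}
\end{main}

\begin{main}[Oscillatory Integral]\label{m2}
Let ${\bf N}(P,D_B)$ be balanced.
\begin{itemize}
\item[(A)] If $\kappa_1^{\mathrm{bac}}>1/\db$, then $\Io(\lambda,\Psi)$ converges for all $\lambda>0$ and $\Psi\in\mathcal A(D_B)$. For $N>d+1/\db$ we have $\mathcal M_N\approx w_-$ on $(0,1]$.
\item[(B)] If $\kappa_1>1/\df$ and $N>d+1/\df$, then in addition $\mathcal M_N\approx w_+$ on $[1,\infty)$. If also $\df>1$, then for both signs
\[
\limsup_{\lambda^\ep\to\infty}|\Io(\lambda,\psi_{D_B})|/w_\ep(\lambda)>0 .
\]
\item[(C)] If $1/\db<\alpha<\min\{\kappa_1,1/\df\}$ and $N>d+\alpha$, then $\mathcal M_N(\lambda)\lesssim\lambda^{-\alpha}$ for all $\lambda>0$.
\end{itemize}
\end{main}

\begin{exam}\label{ex1}
For \eqref{model} we have $\df=p$, $a_+=0$, $\tau=2l$ and $\kappa_0=(d-1)/2l$. Write $g$ for the sum in \eqref{model}. Integrating in $x_1$ shows that $\lambda^{1/p}\Is(\lambda)$ tends to $2\int_{[-1,1]^{d-1}}g^{-1/p}$. This is finite if and only if $\kappa_0>1/\df$. So the inequality in Main Theorem~\ref{m1}(B) cannot be relaxed, even to an equality.
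\end{exam}

\begin{exam}
On $\R^d$, $d\ge2$, let $P=\prod_\nu x_\nu^2(1-x_\nu)\prod_{\mu<\nu}(x_\mu-x_\nu)$. Then $\PP$ is the sum of $2\cdot\one$, the unit cube and a permutohedron. Hence $\df=(d+3)/2$, $\db=(d+5)/2$ and $a_\pm=0$. Since $P$ vanishes to order $d(d+1)/2>\df$ at $\one$, Kim's hypothesis fails.

Each face polynomial is a monomial times a product of some of the linear factors. The formula for hyperplane arrangements \cite{Mu} then gives $\kappa_0=2/(d+1)$. Therefore $\Is(\lambda)\sim C_+\lambda^{-2/(d+3)}$ at $\infty$, and $\Is(\lambda)\sim C_-\lambda^{-2/(d+5)}$ at $0$.
\end{exam}

\begin{exam}
Let $P$ be a cubic form on $\R^d$, $d\ge4$, containing every $x_\nu^3$. Suppose that its restrictions to proper coordinate subspaces are nonsingular, and that its projective zero set has real nodes and no other singularities. Then $\df=\db=3/d<1$, and the order at a node is $2$. But $\kappa_1\ge(d-1)/2>d/3$, so $\mathcal M_N(\lambda)\approx\lambda^{-d/3}$ for $N>4d/3$.
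\end{exam}

\subsection{When the Hypotheses Fail}
Main Theorem~\ref{m3} determines the order of $\Is$ for every $P$, though not in the original coordinates. Combined with (C), it shows that at the endpoint $\kappa_0=1/\df>1/\db$ one has $\Is(\lambda)\approx\lambda^{-1/\df}(\log\lambda)^{a}$ for large $\lambda$, with $a_+\le a\le d-1$. We have no formula for this $a$ in terms of faces. We also have no hypothesis-free version of Main Theorem~\ref{m2}.

\section{Combinatorial Lemmas}\label{sec:comb}
\subsection{The Monomial Model}
In this subsection $\Lambda$ may be any nonempty finite subset of $\Q^d$. Put $K_\ep=\{u\in K:h(u)\ge\ep\}$.

\begin{lemma}\label{lp}
Let $\PP$ be balanced.
\begin{itemize}
\item[(1)] $\one\cdot u\ge s\,h(u)$ for all $u\in K$ and all finite $s\in[\rho_-,\rho_+]$.
\item[(2)] If $\rho_+=\infty$, then $K_+=\emptyset$. If $\rho_\ep<\infty$, then $\min_{K_\ep}\one\cdot u=\ep\rho_\ep$ and $E_\ep$ is compact.
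\item[(3)] If $0<\rho_\ep<\infty$, $E=E_\ep$ and $\F=\F^{\mathrm{main}}$, then $a_\ep=d-1-\dim\F$, $P_E=P_\F$ and $B_E=B_\F$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the representations $\one=\sum s_\m\m+\sum t_\bb\bb$ with nonnegative coefficients. The values $s=\sum s_\m$ form a closed interval. It contains a positive number: write $\one$ and some $-\m$ as elements of $\cone(B\cup\Lambda\cup\{-\one\})$, and add. A positive $s$ occurs exactly when $\one/s\in\PP$. So the interval is $[\rho_-,\rho_+]\cap\R$, and pairing with $u$ gives (1).

Maximizing $\ep s$ is the linear program dual to minimizing $\one\cdot u$ on $K_\ep$. This gives (2), since the recession cone of $E_\ep$ is trivial by \eqref{bal}.

For (3), note that $E$ is the section by $\{\one\cdot u=\ep\rho_\ep\}$ of the normal cone of $\PP$ at $\one/\rho_\ep$. That cone has dimension $d-\dim\F$. The section is nonempty and its hyperplane misses $0$, so $E$ has the same linear span as the cone. This span is the orthogonal complement of $\F-\F$, and (3) follows.
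\end{proof}

For $\alpha>0$ define
\[
G_\lambda(u)=e^{-\one\cdot u}\min\{1,(\lambda e^{-h(u)})^{-\alpha}\}.
\]

\begin{lemma}\label{major}
Let $\PP$ be balanced. There is $c>0$, depending on $\alpha$, such that for $u\in K$,
\begin{align}
G_\lambda(u)&\le\lambda^{-\rho_\ep}e^{-c\dist(u,rE_\ep)}&&\text{if }\alpha>\rho_\ep,\ \lambda=e^{\ep r},\ r\ge0,\label{g1}\\
G_\lambda(u)&\le\lambda^{-\alpha}e^{-c|u|}&&\text{if }\rho_-<\alpha<\rho_+.\label{g2}
\end{align}
\end{lemma}
\begin{proof}
Put $g(u)=\one\cdot u-\ep\rho_\ep+\alpha\max\{0,\ep-h(u)\}$. For $r>0$ we have $G_\lambda(u)=\lambda^{-\rho_\ep}e^{-rg(u/r)}$.

If $u\in K$ and $h(u)<\ep$, Lemma~\ref{lp}(1) gives $g(u)\ge(\alpha-\rho_\ep)(\ep-h(u))>0$. On $K_\ep$ we have $g\ge0$, with equality exactly on $E_\ep$. Since $g$ is a maximum of affine functions, $E_\ep=\{u\in K:g(u)\le0\}$ is described by linear inequalities. The distance to the solution set of such a system is at most a constant times the largest violation \cite{Ho}. So $g\ge c\dist(\cdot,E_\ep)$ on $K$, which proves \eqref{g1}. The case $r=0$ follows by continuity.

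For \eqref{g2} it suffices that $\one\cdot u>\alpha h(u)$ on $K\setminus\{0\}$. If $h(u)\ne0$, use Lemma~\ref{lp}(1) with $s$ on the appropriate side of $\alpha$. If $h(u)=0$, use \eqref{bal}.
\end{proof}

Since $E_\ep$ is a polytope of dimension $a_\ep$, we have for $R\ge0$
\begin{equation}\label{tail}
\int_{\dist(u,rE_\ep)\ge R}e^{-c\dist(u,rE_\ep)}\,du\lesssim(1+r)^{a_\ep}e^{-cR/2}.
\end{equation}

\begin{lemma}\label{mono}
Let $W(\lambda)=|\{x\in D_B:\lambda\max_{\m\in\Lambda}|x^\m|\le1\}|$.
\begin{itemize}
\item[(1)] If $\PP$ is balanced and $\rho_\ep<\infty$, then $W(\lambda)\approx w_\ep(\lambda)$ for $\ep\log\lambda\ge1$. If $\PP$ is balanced and $\rho_+=\infty$, then $W(\lambda)=0$ for $\lambda>1$.
\item[(2)] If $\PP$ is unbalanced, then $W(\lambda)=\infty$ for $\lambda<1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\lambda=e^{\ep r}$ with $r>0$ we have $W(\lambda)=2^d\int_{rK_\ep}e^{-\one\cdot u}du$. The upper bound follows from \eqref{g1} and \eqref{tail}.

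If $K_\ep$ is nonempty, it contains a ball $\mathcal O$. Indeed, it contains the small vectors of $K$ if $\ep=-1$, and their translates by a point of $2K_+$ if $\ep=1$. By convexity $rK_\ep\supset(r-1)E_\ep+\mathcal O$ for $r\ge1$. This set has measure $\gtrsim r^{a_\ep}$, and $e^{-\one\cdot u}\approx\lambda^{-\rho_\ep}$ on it. This proves (1).

If $u_0$ violates \eqref{bal}, then $K_-\supset\mathcal O+[0,\infty)u_0$, and the integral diverges.
\end{proof}

\subsection{Limits of Rescaled Phases}
For $x\in D_B$ put $P_x(y)=e^{h(L(x))}P(xy)$. The closure $\mathcal K$ of $\{P_x:x\in D_B\}$ in the span of $\{y^\m\}_{\m\in\Lambda}$ is compact and does not contain $0$.

\begin{lemma}\label{limits}
Up to positive constant factors, the elements of $\mathcal K$ are the functions $y\mapsto P_\F(xy)$ with $\F$ a face and $x\in D_{B_\F}$. If $P_{x_n}\to f$, $|L(x_n)|\to\infty$ and $L(x_n)/|L(x_n)|\to\q_0$, then $f$ comes from a face $\F\subset\F_{\q_0}$.
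\end{lemma}
\begin{proof}
Let $P_{x_n}\to f$. After passing to a subsequence, we may assume that $x_n=\sigma e^{-u_n}$ with fixed signs $\sigma$, and that $h(u_n)=\m_0\cdot u_n$ with $\m_0$ fixed. We may also assume that $\p\cdot u_n$ converges in $[0,\infty]$ for each $\p\in A=(\Lambda-\m_0)\cup B$.

Let $A_0\subset A$ consist of the $\p$ with finite limit. The orthogonal projections $v_n$ of $u_n$ to the span of $A_0$ converge to some $v$. For a fixed large $n$, the vector $\q=u_n-v_n$ annihilates $A_0$ and is positive on $A\setminus A_0$. So $\q\in K$, and $\F=\F_\q$ satisfies
\[
\Lambda\cap\F=\{\m\in\Lambda:\m-\m_0\in A_0\},\qquad B_\F=B\cap A_0 .
\]
Thus $x=\sigma e^{-v}\in D_{B_\F}$ and $f(y)=e^{\m_0\cdot v}P_\F(xy)$. In the situation of the second statement, $\q_0$ annihilates $A_0$ and is nonnegative on $A$. Hence $\F\subset\F_{\q_0}$.

Conversely, let $\F=\F_\q$ and $x\in D_{B_\F}$. Then $e^{-t\q}x\in D_B$ for large $t$, and $P_{e^{-t\q}x}$ tends to a positive multiple of $P_\F(x\,\cdot)$.
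\end{proof}

\begin{remark}\label{compare}
Condition \eqref{kim} says that $\sum_{\sigma\le|\gamma|\le\tau}|\partial^\gamma f(\one)|\gtrsim1$ on $\mathcal K$. By Lemma~\ref{limits} and (E1), it gives $\kappa_\sigma\ge1/\tau$, and $\kappa_\sigma=\infty$ if $\tau=\sigma$. So the hypothesis $\tau<\df$ of \cite{K} implies ours.
\end{remark}

\section{Estimate of One Piece}\label{sec:piece}
\subsection{The Uniform Estimate}
\begin{theorem}\label{unif}
Let $\mathcal V$ be a finite-dimensional space of real Laurent polynomials. Let $f_0\in\mathcal V$, $y_0\in\T$, $0<\alpha<\ta_{y_0}(f_0)$ and $N>d+\alpha$. Then there are neighborhoods $\mathcal U\subset\mathcal V$ of $f_0$ and $U\subset\T$ of $y_0$, and a constant $C$, such that
\begin{equation}\label{uo}
\Big|\int e^{i\mu f(y)}\varphi(y)\,dy\Big|\le C(1+|\mu|)^{-\alpha}\|\varphi\|_{C^N}
\end{equation}
for all $f\in\mathcal U$, $\varphi\in C_c^\infty(U)$ and $\mu\in\R$.
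\end{theorem}

We first prove the special case of the classical single-phase bound that we need.

\begin{lemma}\label{single}
Let $H$ be a nonconstant real rational function, regular at $z\in\R^n$. Suppose that $XH=H$ for a polynomial vector field $X$. Then $z$ has a neighborhood $\Omega$ such that
\[
J(\mu,\varphi):=\int e^{i\mu H}\varphi=O(\mu^{-\gamma})\qquad(\mu\to\infty)
\]
for every $\varphi\in C_c^\infty(\Omega)$ and every $\gamma<\ta_z(H)$.
\end{lemma}
\begin{proof}
If $H(z)\ne0$, then $\nabla H(z)\ne0$ and $J$ decays rapidly. So let $H(z)=0$. Take $Q(s)=\sum Q_ls^l$ as in \eqref{bs}, with coefficients smooth on $\Omega$, and put $Q=\sum Q_l(X-1)^l$.

Setting $s=j-1$ in \eqref{bs} gives $Q(1)=0$ for the constant function $1$, and $QH^j=j\,\tilde b(j-1)H^{j-1}$ for $j\ge1$. Summing the exponential series, we get
\[
Qe^{i\mu H}=i\mu\,\tilde b(\mu\partial_\mu)e^{i\mu H}.
\]
Hence, with $Q^t$ the transpose of $Q$,
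\begin{equation}\label{ode}
\tilde b(\mu\partial_\mu)J(\mu,\varphi)=(i\mu)^{-1}J(\mu,Q^t\varphi).
\end{equation}

Suppose that $J(\mu,\varphi)=O(\mu^{-\gamma})$ for all $\varphi\in C_c^\infty(\Omega)$; this is true for $\gamma=0$. Let $\gamma'\le\gamma+1$ and $\gamma'<\ta_z(H)$. The right side of \eqref{ode} is $O(\mu^{-\gamma'})$. The operator on the left is a product of factors $\mu\partial_\mu+\beta$ with $\beta>\gamma'$. For such a factor, $(\mu\partial_\mu+\beta)F=O(\mu^{-\gamma'})$ implies $F=O(\mu^{-\gamma'})$, by integrating $(\mu^\beta F)'$ from $1$. So $J(\mu,\varphi)=O(\mu^{-\gamma'})$ for all $\varphi$. Finitely many such steps prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unif}]
We may assume that $\mu\ge1$ and that $\mathcal V$ contains $y_1,\dots,y_d$. Let $p=\dim\mathcal V$, and fix a Euclidean norm on $\mathcal V$. Choose $\beta$ with $\alpha<\beta<\ta_{y_0}(f_0)$. By (E4) there are $\eta>0$ and a neighborhood $U_1\Subset\T$ of $y_0$ such that
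\begin{equation}\label{beta}
\ta_y(f)\ge\beta\qquad\text{for }y\in U_1,\ |f-f_0|<4\eta.
\end{equation}
Fix a real $\chi\in C_c^\infty(U_1)$ equal to $1$ on a neighborhood $U$ of $y_0$, and put $I(f)=\int e^{if}\chi\,dy$. Fix a smooth $\omega\ge0$ on $\mathcal V$, supported in $|f-f_0|<4\eta$ and equal to $1$ on $|f-f_0|\le3\eta$.

\smallskip\noindent{\bf Step 1: moments}. For $k\ge1$, consider on $\T^{2k}\times\mathcal V$ the phase
\[
H(y^1,\dots,y^{2k},f)=\sum_{l=1}^{2k}(-1)^lf(y^l).
\]
Then
\begin{equation}\label{moment}
\int_{\mathcal V}|I(\mu f)|^{2k}\omega(f)\,df=\int e^{i\mu H}\,\omega(f)\prod_{l=1}^{2k}\chi(y^l)\,dy^1\cdots dy^{2k}\,df .
\end{equation}
Let $z=(y^1,\dots,y^{2k},f)$ lie in the support of the amplitude. Restrict $H$ to the subvariety on which $f$ is fixed. By (E3), (E2) and \eqref{beta},
\[
\ta_z(H)\ge\sum_{l=1}^{2k}\ta_{y^l}(f)\ge2k\beta .
\]
Since $H$ is linear in $f$, the Euler field $X$ of $\mathcal V$ satisfies $XH=H$. Lemma~\ref{single} and a finite partition of unity bound \eqref{moment} by $C_k\,\mu^{1-2k\beta}$.

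\smallskip\noindent{\bf Step 2: pointwise bound}. Let $|f_1-f_0|\le2\eta$, and put $A=|I(\mu f_1)|\le\|\chi\|_{L^1}$. We have $|I(\mu f)-I(\mu f_1)|\le C'\mu|f-f_1|$, and we may take $C'\ge\|\chi\|_{L^1}/\eta$. On the ball of radius $A/(2C'\mu)$ about $f_1$, therefore, $\omega=1$ and $|I(\mu f)|\ge A/2$. Step~1 gives
\[
A^{2k+p}\mu^{-p}\le C_k'\,\mu^{1-2k\beta}.
\]
Fix $k$ so large that $(2k\beta-p-1)/(2k+p)\ge\alpha$. Then
\begin{equation}\label{point}
|I(\mu f_1)|\lesssim\mu^{-\alpha}\qquad\text{uniformly for }|f_1-f_0|\le2\eta.
\end{equation}

\smallskip\noindent{\bf Step 3: amplitudes}. Let $|f-f_0|<\eta$ and $\varphi\in C_c^\infty(U)$. Since $\varphi=\chi\varphi$, Fourier inversion gives
\[
\int e^{i\mu f}\varphi\,dy=\int\widehat\varphi(\xi)\,I\big(\mu(f+\mu^{-1}\xi\cdot y)\big)\,d\xi,\qquad|\widehat\varphi(\xi)|\lesssim\frac{\|\varphi\|_{C^N}}{(1+|\xi|)^{N}}.
\]
For $|\xi|\le c\mu$ with $c$ small, \eqref{point} applies. The remaining $\xi$ contribute $O(\mu^{d-N}\|\varphi\|_{C^N})$. This proves \eqref{uo}.
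\end{proof}

Let $\Gamma$ be the Gaussian for which $e^{-t^2}=\int\Gamma(\xi)e^{i\xi t}d\xi$.

\begin{corollary}\label{usub}
If $f_0\in\mathcal V\setminus\{0\}$ and $0<\alpha<c_{y_0}(f_0)$, there are neighborhoods $\mathcal U$ of $f_0$ and $U$ of $y_0$ such that
\begin{equation}\label{us}
|\{y\in U:|\mu f(y)|\le1\}|\lesssim(1+\mu)^{-\alpha}\qquad(f\in\mathcal U,\ \mu>0).
\end{equation}
\end{corollary}
\begin{proof}
This is clear if $f_0(y_0)\ne0$. Otherwise $\alpha<\min\{1,\ta_{y_0}(f_0)\}$ by (E1). For a bump function $\varphi\ge0$ equal to $1$ near $y_0$, Theorem~\ref{unif} gives
\[
\int e^{-(\mu f)^2}\varphi\,dy\lesssim\int\Gamma(\xi)|\mu\xi|^{-\alpha}d\xi\lesssim\mu^{-\alpha}.\qedhere
\]
\end{proof}

\subsection{Decomposition}
Take a smooth partition of unity on $\R^d$ formed by the translates, along a lattice of small mesh, of one function with comparably small support. Pull it back by $L$ to each orthant. Let $\chi_j$ be those resulting functions whose supports meet $D_B$. Choose $x_j\in D_B\cap\supp\chi_j$, and put $u_j=L(x_j)\in K$. Each unit ball contains boundedly many $u_j$.

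\begin{proposition}\label{piece}
Let $\alpha>0$ and $N>d+\alpha$. If the mesh is small enough, then
\begin{align}
|\{x\in D_B\cap\supp\chi_j:|\lambda P(x)|\le1\}|&\lesssim G_\lambda(u_j)&&\text{if }\alpha<\kappa_0,\label{p0}\\
\Big|\int e^{i\lambda P}\Psi\chi_j\,dx\Big|&\lesssim G_\lambda(u_j)\|\Psi\|_N&&\text{if }\alpha<\kappa_1,\label{p1}
\end{align}
uniformly in $j$. With $\kappa_\sigma^{\mathrm{bac}}$ in place of $\kappa_\sigma$, the same bounds hold for $j$ outside a set $J_0$, independent of $\lambda$, such that $\sum_{j\in J_0}e^{-\one\cdot u_j}<\infty$.
\end{proposition}
\begin{proof}
By Lemma~\ref{limits}, Corollary~\ref{usub} (or Theorem~\ref{unif}) applies at $y_0=\one$ to every $f_0\in\mathcal K$. By compactness, \eqref{us} (or \eqref{uo}) holds on a neighborhood of $\mathcal K$, with a single $U$ and a single constant. Choose the mesh so small that $\supp\chi_j\subset x_jU$ for all $j$.

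Substitute $x=x_jy$. The Jacobian is $e^{-\one\cdot u_j}$, and $\lambda P(x)=\lambda e^{-h(u_j)}P_{x_j}(y)$. The function $(\Psi\chi_j)(x_jy)$ has $C^N$ norm $\lesssim\|\Psi\|_N$. This gives \eqref{p0} and \eqref{p1}.

For the last statement, let $\mathcal K_n$ be the closure of the set of $P_x$ with $x\in D_B$, $|L(x)|\ge n$ and $\one\cdot L(x)\le|L(x)|/n$. These compact sets decrease with $n$. By Lemma~\ref{limits}, every element of $\bigcap_n\mathcal K_n$ comes from a backward face. So the uniform estimate holds on a neighborhood of this intersection, and that neighborhood contains some $\mathcal K_n$. Take $J_0=\{j:|u_j|<n\text{ or }\one\cdot u_j>|u_j|/n\}$.
\end{proof}

\section{Proof of Main Theorems \ref{m1} and \ref{m2}}\label{sec:proof}
Take $\ep=-1$ in parts (A) and $\ep=1$ in parts (B), and drop this subscript. Write $\lambda=e^{\ep r}$ and $A=\sum|c_\m|$. Fix $\alpha>\rho$ below the relevant face exponent. In Main Theorem~\ref{m2} we also require $\alpha<N-d$.

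\subsection{Sublevel Sets}
For $R>0$, split $\Is=\mathcal I_R+\mathcal I_R'$ according as $\dist(L(x),rE)\le R$ or not.

\smallskip\noindent{\bf The tail}. By \eqref{p0}, \eqref{g1} and \eqref{tail}, the pieces with $j\notin J_0$ contribute $O(w(\lambda))$ to $\Is$, and $O(e^{-cR/2}w(\lambda))$ to $\mathcal I_R'$. In (B) the set $J_0$ is empty.

In (A), the pieces with $j\in J_0$ contribute $O(1)$. This is $o(w(\lambda))$ unless $\rho=a=0$. In that case $E=\{0\}$, and their contribution to $\mathcal I'_R$ is bounded by a tail of the convergent series $\sum_{J_0}e^{-\one\cdot u_j}$. In all cases, then,
\begin{equation}\label{tight}
\Is\lesssim w\quad\text{for }r\ge0,\qquad\lim_{R\to\infty}\limsup_{r\to\infty}\mathcal I_R'/w=0 .
\end{equation}
Finiteness for all $\lambda$ follows because $\Is$ is nonincreasing.

\smallskip\noindent{\bf The main term}. Write $x=\sigma e^{-rv-\zeta}$, with $v$ in the affine hull of $E$ and $\zeta\in Z$. Then
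\[
dx=\lambda^{-\rho}r^ae^{-\one\cdot\zeta}\,dv\,d\zeta,\qquad\dist(L(x),rE)^2=r^2\dist(v,E)^2+|\zeta|^2.
\]
For $r\ge1$, the region defining $\mathcal I_R$ lies in a fixed bounded set of $(v,\zeta)$. Each $v\notin E$ is excluded for large $r$.

Let $v$ lie in the relative interior of $E$. Then $\m\cdot v>\ep$ for the terms of $P$ not in $P_E$, and $\bb\cdot v>0$ for $\bb\in B\setminus B_E$. Hence $\lambda P(x)\to P_E(\sigma e^{-\zeta})$. Also, for large $r$, we have $x\in D_B$ if and only if $\sigma e^{-\zeta}\in D_{B_E}$.

The set $\{\zeta\in Z:|P_E(\sigma e^{-\zeta})|=1\}$ is null. This is clear if $P_E=0$. Otherwise, the point $v_0$ of the affine hull of $E$ nearest to $0$ is a nonzero element of $Z$, and translating $\zeta$ by $tv_0$ multiplies $P_E$ by $e^{-\ep t}$.

By bounded convergence, $\mathcal I_R/w$ tends to the expression \eqref{const} restricted to $|\zeta|\le R$. Letting $R\to\infty$ and using \eqref{tight}, we get $\Is/w\to C_\ep<\infty$. Finally, $\Is(\lambda)\ge W(A\lambda)$, so $C_\ep>0$ by Lemma~\ref{mono}. This proves (A) and (B) of Main Theorem~\ref{m1}. Part (C) follows by summing \eqref{p0} with \eqref{g2}. \qed

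\subsection{Oscillatory Integrals}
{\bf Upper bounds}. The truncated amplitudes $\Psi\prod_\nu\psi(x_\nu/R)$ have norm $\lesssim\|\Psi\|_N$, uniformly in $R$. Use \eqref{p1} for $j\notin J_0$, and the trivial bound $O(e^{-\one\cdot u_j}\|\Psi\|_0)$ for $j\in J_0$. These bounds are summable for every $\lambda$, by \eqref{g1} and because $G_\lambda$ is nonincreasing in $\lambda$. Dominated convergence shows that $\Io(\lambda,\Psi)$ exists. Then \eqref{g1} and \eqref{tail} give $\mathcal M_N\lesssim w$. Part (C) follows in the same way from \eqref{g2}.

\smallskip\noindent{\bf Lower bounds}. Put $\Psi_\lambda=\psi_{D_B}\prod_{\m\in\Lambda}\psi(A\lambda|x^\m|)$. Then $\|\Psi_\lambda\|_N\lesssim1$, and $|\lambda P|\le1$ on the support of $\Psi_\lambda$. Choose $u_0$ with $\bb\cdot u_0\ge\log2$ for all $\bb\in B$. For a suitable constant $A'$, the function $\Psi_\lambda$ equals $1$ on the dilate by $e^{-u_0}$ of the set defining $W(A'\lambda)$. So for large $r$,
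\begin{equation}\label{low}
\operatorname{Re}\Io(\lambda,\Psi_\lambda)\ge\cos(1)\int\Psi_\lambda\,dx\gtrsim w(\lambda).
\end{equation}
For bounded $r$, use instead a fixed bump function of sufficiently small support. Thus $\mathcal M_N\approx w$.

\smallskip\noindent{\bf The amplitude $\psi_{D_B}$}. We argue as in \cite{K}, for either sign $\ep$. Assume the hypothesis of (B), with $\df>1$. Either $\rho_-<\rho_+$, or $w_-=w_+$ by Lemma~\ref{lp}(3). So $|\Io(\mu,\psi_{D_B})|\lesssim w(\mu)$ for all $\mu>0$, and the same holds for the truncated integrals. By \eqref{low} and Fourier inversion, for large $r$,
\[
w(\lambda)\lesssim\int e^{-(\lambda P)^2}\psi_{D_B}\,dx\le2\int_0^\infty\Gamma(\xi)\,|\Io(\lambda\xi,\psi_{D_B})|\,d\xi .
\]
We have $w(\lambda\xi)\le w(\lambda)w(\xi)$, and $\Gamma w$ is integrable since $\rho<1$. If the upper limit in (B) were zero, dominated convergence would make the right side $o(w(\lambda))$. This contradiction completes the proof. \qed

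\section{Partition of Domain}\label{sec:part}
\subsection{Statement without Non-degeneracy}
In this section $D\subset\R^d$ is any semialgebraic set of positive measure. A {\bf shear} is a semialgebraic map $\phi$ on a set $\Omega\subset(0,\infty)^d$, of the form
\[
\phi_\nu(y)=\pm y_\nu+\theta_\nu(y_1,\dots,y_{\nu-1}),\qquad1\le\nu\le d.
\]
Shears are injective and preserve measure. For a finite $B'\subset\Q^d\setminus\{0\}$ generating a strongly convex cone, put
\[
D_{B'}(t)=\{y\in(0,\infty)^d:y^\bb\le t\text{ for all }\bb\in B'\}.
\]

\begin{definition}
A {\bf chart} of $(P,D)$ consists of a shear $\phi:\Omega\to D$, such a set $B'$, and a nonempty finite set $\Lambda'\subset\Q^d$, with
\[
\Omega\supset D_{B'}(t)\ \text{for some }t>0,\qquad|P\circ\phi|\lesssim\max_{\m\in\Lambda'}y^\m\ \text{on }\Omega .
\]
Its Newton polyhedron is $\conv(\Lambda')+\cone(B')$. The chart is {\bf monomial} if in addition $\Omega\subset D_{B'}(t')$ for some $t'$, $\Lambda'=\{\m\}$, and $|P\circ\phi|\approx y^\m$.
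\end{definition}

\begin{main}\label{m3}
For every $P\neq0$ there are finitely many monomial charts whose images are disjoint and cover $D$ up to a null set. Let $\PP_1,\dots,\PP_M$ be their Newton polyhedra.
\begin{itemize}
\item[(A)] Suppose that all $\PP_i$ are balanced. Put $\df'=\max_i\df(\PP_i)$ and $\db'=\min_i\db(\PP_i)$. Let $a'_+$ and $a'_-$ be the largest values of $a_+(\PP_i)$ and $a_-(\PP_i)$ among the $i$ attaining the respective extremum. Then $\Is(\lambda)<\infty$ for all $\lambda>0$, and
\[
\Is(\lambda)\approx\begin{cases}\lambda^{-1/\df'}|\log\lambda|^{a'_+}&\text{for large }\lambda,\\ \lambda^{-1/\db'}|\log\lambda|^{a'_-}&\text{for small }\lambda.\end{cases}
\]
If $\df'=0$, the first line means $\Is(\lambda)=0$. Moreover, every chart of $(P,D)$ is balanced, and the same four numbers result when the extrema are taken over all charts.
\item[(B)] If some $\PP_i$ is unbalanced, then $\Is(\lambda)=\infty$ for all small $\lambda$.
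\end{itemize}
\end{main}

In case (B), the behavior for large $\lambda$ is found by applying the theorem to the semialgebraic set $D\cap\{|\lambda_0P|\le1\}$. The identity $\int_D|P|^{-s}=s\int_0^\infty\lambda^{s-1}\Is(\lambda)\,d\lambda$ gives the following consequence.

\begin{corollary}[Integrability]
For $s>0$, the integral $\int_D|P|^{-s}dx$ is finite if and only if all $\PP_i$ are balanced and $1/\db'<s<1/\df'$.
\end{corollary}

\subsection{Construction of the Charts}
We use the preparation theorem in the form of \cite[Theorem 2.1]{DSp}. Given finitely many semialgebraic functions $f_l$ on $\R^d$, one can cover $\R^d$ by finitely many semialgebraic sets, on each of which
\begin{equation}\label{prep}
|f_l(x',x_d)|\approx|g_l(x')|\,|x_d-\theta(x')|^{s_l}\quad\text{for all }l .
\end{equation}
Here $s_l\in\Q$, the functions $g_l$ and $\theta$ are semialgebraic, and the graph of $\theta$ misses the set. The next lemma is a volume-preserving relative of the rectilinear preparation in \cite{CM}.

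\begin{lemma}\label{shear}
Let $f_l$ be finitely many semialgebraic functions on $D$. Up to a null set, $D$ is the disjoint union of the images of finitely many shears $\phi:\Omega\to D$ with the following properties. First, $D_{B'}(t)\subset\Omega\subset D_{B'}(t')$ for some $B'$ as above and $t,t'>0$. Second, each $|f_l\circ\phi|$ is either identically zero or comparable to a monomial with rational exponents.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Apply \eqref{prep} and a cell decomposition, and discard the null cells. We may then assume that \eqref{prep} holds on $D$, and that
\[
D=\{(x',\theta(x')\pm z):x'\in D',\ \xi(x')<z<\eta(x')\}.
\]
Here $0\le\xi<\eta$, and $\eta$ is either finite or identically $\infty$.

Apply the induction hypothesis on $D'$ to the $g_l$ and $\xi$, and, if $\eta$ is finite, also to $\eta$ and $\eta-\xi$. Fix one resulting shear, with domain $\Omega'$, set of exponents $B''$ and dual cone $K''$. In its coordinates $y'$, either $\xi\equiv0$ or $\xi\approx y'^{\p}$. Likewise, either $\eta\equiv\infty$ or $\eta\approx y'^{\q}$.

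\smallskip\noindent{\bf Case 1}: $\xi\equiv0$, or $\eta\equiv\infty$, or $\p\ne\q$. Put $y_d=z$. Form $B'$ from $B''\times\{0\}$ by adding $(\p,-1)$ if $\xi\not\equiv0$, and $(-\q,1)$ if $\eta$ is finite. The inclusions for $\Omega$ are immediate, and \eqref{prep} gives the statement about the $f_l$.

It remains to see that the dual cone of $B'$ has interior points. This is clear if at most one vector was added. Otherwise, $\xi<\eta$ on $\Omega'$ forces $(\p-\q)\cdot u'\ge0$ on $K''$. Since $\p\neq\q$, the inequality is strict in the interior of $K''$. So the cone $\{u'\in K'',\ \q\cdot u'\le u_d\le\p\cdot u'\}$ has interior points.

\smallskip\noindent{\bf Case 2}: $\xi\approx\eta\approx y'^{\q}$. Then $z\approx y'^{\q}$, so by \eqref{prep} each $|f_l|$ is zero or comparable to a monomial in $y'$ alone. Put $y_d=z-\xi$. Its range is $0<y_d<\eta-\xi$, and $\eta-\xi\approx y'^{\q'}$ for some $\q'$. Form $B'$ by adding the single vector $(-\q',1)$.
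\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m3}]
Apply Lemma~\ref{shear} to $P$. Each $\Omega$ has positive measure, so $P\circ\phi\not\equiv0$. We obtain the required monomial charts.

Now take any chart, and let $W'$ be the function of Lemma~\ref{mono} for $(\Lambda',B')$. Since the dual cone of $B'$ has interior points, $D_{B'}(t)$ contains a coordinatewise dilate of $D_{B'}(1)$ and is contained in another. As $\phi$ preserves measure, $\Is(\lambda)\gtrsim W'(C\lambda)$ for some $C$. For the monomial charts of the partition, the reverse inclusions give
\[
\Is(\lambda)\lesssim\sum_{i=1}^MW_i(\lambda/C).
\]
Both (A) and (B) now follow from Lemma~\ref{mono}. The lower bound holds for every chart, so no chart can give a larger order than the $\PP_i$ do.
\end{proof}

\section{Real Thresholds}\label{sec:real}
Let $c^\R_x(f)$ be the supremum of the $s$ for which $|f|^{-s}$ is integrable near $x$ in $\R^d$. Define $\kappa_0^\R$ as $\kappa_0$, with $c_x^\R$ in place of $c_x$. By Corollary~\ref{usub}, $\kappa_0^\R\ge\kappa_0$. It is natural to ask whether the weaker condition $\kappa_0^\R>1/\df$ suffices. The answer depends on the dimension.

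\begin{theorem}
Main Theorem~\ref{m1}\,{\rm(B)} holds with $\kappa_0^\R$ in place of $\kappa_0$ when $d\le3$. This is false for every $d\ge4$.
\end{theorem}
\begin{proof}
{\bf Case $d\le3$}. We adapt the local argument of \cite{Gr}. Karpushkin's theorem \cite{Ka}, in the form stated in \cite[\S1]{Gr}, says that for an analytic family in at most two variables, \eqref{us} holds whenever $\alpha<c^\R_{y_0}(f_0)$. Fix $\alpha$ with $1/\df<\alpha<\kappa_0^\R$. By Section~\ref{sec:proof}, it suffices to prove \eqref{p0}.

Let $f_0$ be a limit of $P_{x_n}$ with $|L(x_n)|\to\infty$. By Lemma~\ref{limits}, $c^\R_\one(f_0)>\alpha$, and there is $\q_0\ne0$ with $f_0(e^{-t\q_0}y)=e^{-th(\q_0)}f_0(y)$. Use the coordinates $y=e^{-t\q_0-y'}$, with $y'\perp\q_0$. The restriction of $f_0$ to $t=0$ has the same real threshold as $f_0$, and depends on at most two variables. Apply Karpushkin's theorem with parameters $(t,f)$, and integrate in $t$. This gives \eqref{us} near $(f_0,\one)$.

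The set of such $f_0$ is compact, so \eqref{p0} holds for all but finitely many $j$. On each remaining set $D_B\cap\supp\chi_j$, the function $|P|^{-\alpha}$ is integrable, because $\PP$ is itself a face. Chebyshev's inequality gives \eqref{p0} there.

\smallskip\noindent{\bf Case $d\ge4$}. Our example is modeled on Varchenko's example of instability \cite{V}. On $[-1,1]^d$, let
\[
P=x_4^3\big[(S-x_4^2)^4+x_4^{16}\big],\qquad S=\sum_{\nu=1}^3\big(x_\nu-\tfrac12\big)^2 .
\]
The Newton polyhedron is $3{\bf e}_4+[0,\infty)^d$. It is balanced, with $\df=3$ and $a_+=0$.

The face polynomials arise by setting some variables equal to $0$ inside the bracket. The only one that vanishes somewhere in $\T$ is $x_4^3S^4$, and its real threshold at its zeros is $3/8$. So $\kappa_0^\R=3/8>1/\df$.

For small $t>0$, consider the set where $t\le x_4\le2t$ and $|S-x_4^2|\le t^4$. For fixed $x_4$, it is a shell in $(x_1,x_2,x_3)$ of radius $x_4$ and thickness $\approx t^3$. So the set has measure $\approx t^6$, and $|P|\lesssim t^{19}$ on it. Hence $\Is(\lambda)\gtrsim\lambda^{-6/19}$ for large $\lambda$. Since $6/19<1/3$, the estimate $\Is\lesssim w_+$ fails. Here $\kappa_0=1/4$, in agreement with Main Theorem~\ref{m1}.
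\end{proof}

\end{document}
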